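\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Les}{\mathbb{L}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\grad}{grad}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ch}{\mathrm{ch}}
\def\<{\langle}
\def\>{\rangle}

\title{The classification of the deformable hypersurfaces of $\Hy^k\times\Sf^{n-k+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
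We classify locally the pairs of isometric, noncongruent hypersurfaces of $\Hy^k\times\Sf^{n-k+1}$ for all $n\geq4$ and $1\leq k\leq n$. For $n\geq5$ they are products, pieces of quadrics, or members of an explicit family depending on two functions of one variable. In dimension four exactly one further class appears.
\end{abstract}

\section{Introduction}

The isometric deformation problem asks which hypersurfaces of a given Riemannian manifold fail to be determined, up to congruence, by their induced metric. Its local solution is due to Sbrana \cite{Sb} and Cartan \cite{Ca1} in Euclidean space, and to Dajczer, Florit and Tojeiro \cite{DFT} in the other space forms. The fundamental theorems in \cite{Da,Ko,LTV} made it possible to attack the problem in products of space forms.

The first results there are due to Jimenez and Tojeiro \cite{JT}, and concern $\Hy^k\times\Sf^l$, $l=n-k+1$, with factors of curvature $-1$ and $1$. Regard this manifold as a submanifold of the light cone of $\Les^{n+3}=\Les^{k+1}\oplus\R^{l+1}$. Following \cite{JT}, call two isometric immersions $f,g\colon M^n\to\Hy^k\times\Sf^l$ \emph{weakly congruent} if $g=\Phi\circ f$ for a linear isometry $\Phi$ of $\Les^{n+3}$. The immersion $g$ is a \emph{deformation} (respectively, a \emph{true deformation}) of $f$ if there is no open subset on which the two are congruent (respectively, weakly congruent).

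The main theorem of \cite{JT} is a necessary condition. For $n\geq6$ and $2\leq k\leq n-1$, a truly deformable hypersurface belongs locally to one of eight classes of product, ruled, conformally ruled, rotational and doubly rotational hypersurfaces. Deciding which members of the last three kinds do deform is left there as an open problem.

In this article we give a necessary and sufficient condition, and determine the deformations, for every $n\geq4$ and every $k$. This includes, locally, $\R\times\Sf^n$ and $\Hy^n\times\R$. (A separate treatment of $k=1$, joint with Pinillos, is announced in \cite{JT}.) We first describe the examples.

Let $P$ be the orthogonal projection of $\Les^{n+3}$ onto $\R^{l+1}$. A time-orientation preserving linear isometry $\Phi$ that does not commute with $P$ maps the quadric
$$
\mathcal C_\Phi=\{z\in\Hy^k\times\Sf^l:\<P\Phi z,\Phi z\>=1\}
$$
isometrically into $\Hy^k\times\Sf^l$. These examples are those of \cite[Proposition 15]{JT}.

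The second family is built from one Killing field in each factor. Choose planes $L_1\subset\Les^{k+1}$ and $L_2\subset\R^{l+1}$ with orthogonal bases $\{w_j,w_j'\}$, where $w_1',w_2,w_2'$ are space-like unit vectors and $\<w_1,w_1\>=\epsilon\in\{1,0,-1\}$. If $\epsilon\leq0$, choose the sign of $w_1$ so that $\<\cdot,w_1\>>0$ on $\Hy^k$. Set
$$
\sigma_j=\<\cdot,w_j\>,\qquad Z_j=\<\cdot,w_j\>w_j'-\<\cdot,w_j'\>w_j,
$$
and let $\Sigma_j$ be the subset of the $j$-th factor where $\<\cdot,w'_j\>=0$ and $\sigma_j>0$. The map
$$
\Theta(x,y,\theta_1,\theta_2)=(e^{\theta_1Z_1}x,\,e^{\theta_2Z_2}y)
$$
is a local diffeomorphism of $\Sigma_1\times\Sigma_2\times\R^2$ onto the complement of a subset of codimension at least two in $\Hy^k\times\Sf^l$. It induces the metric
\begin{equation}\label{warped}
dx^2+dy^2+\sigma_1^2\,d\theta_1^2+\sigma_2^2\,d\theta_2^2 .
\end{equation}
The function $\sigma_1(x)/\sigma_2(y)$ has at most one critical point, which we remove. Given functions $U(u)$ and $V(v)$ with $U'V'>0$, put
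\begin{gather}
M_{U,V}=\{(x,y,u,v):\ \sigma_1^2(x)=\sigma_2^2(y)\,U'(u)V'(v)\},\label{MUV}\\
f_\pm(x,y,u,v)=\Theta\big(x,\,y,\,u\pm v,\,U(u)\mp V(v)\big).\label{fpm}
\end{gather}
We call $f_+,f_-\colon M_{U,V}\to\Hy^k\times\Sf^l$ a \emph{translation pair}.

In the next statement, $\Q^m_c$ stands for $\Sf^m$ if $c=1$ and for $\Hy^m$ if $c=-1$.

\begin{theorem}\label{main}
Let $f\colon M^n\to\Hy^k\times\Sf^{n-k+1}$, $n\geq4$, $1\leq k\leq n$, be an isometric immersion and let $g$ be a deformation of $f$. Then, locally on an open and dense subset of $M^n$ and up to congruence of each immersion, one of the following holds:
\begin{itemize}
\item[(i)] $f=f_1\times\mathrm{id}$ and $g=g_1\times\mathrm{id}$, where $f_1$ and $g_1$ are isometric hypersurfaces of one factor and $\mathrm{id}$ is the identity of the other;
\item[(ii)] $f(M)$ lies in a quadric $\mathcal C_\Phi$ and $g=\Phi\circ f$;
\item[(iii)] $(f,g)$ is a translation pair;
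\item[(iv)] $n=4$, the ambient space is $\Q_c^2\times\Q^3_{-c}$ with $c=\pm1$, and either
\begin{itemize}
\item[(a)] $M\subset\Q_c^2\times\Q_c^2$, $f(p,q)=(p,h(q))$ and $g(p,q)=(q,\bar h(p))$, where $h,\bar h$ are local isometric immersions of $\Q^2_c$ into $\Q^3_{-c}$, or
\item[(b)] $(f,g)$ is the pair associated with a solution of system \eqref{system} below, for some constant $0<\delta<1$.
\end{itemize}
\end{itemize}
Conversely, in each case $f$ and $g$ induce the same metric and $g$ is a deformation of $f$, provided that $g_1$ is a deformation of $f_1$ in (i), and that $f$ is not umbilical on any open subset in (ii).
\end{theorem}

Case (i) is the classical problem in a space form. For both signs $c$ and every $\delta$, system \eqref{system} has solutions depending on four functions of one variable, and the resulting pairs are not of types (i)--(iii) (Proposition \ref{existence}). Below, $\{U,u\}$ denotes the Schwarzian derivative.

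\begin{corollary}\label{true}
For $n\geq5$, the true deformations are precisely the deformations that, locally on an open and dense subset, are of type (i) or are translation pairs for which the equations
\begin{equation}\label{schwarz}
\{U,u\}+2U'^2=2\epsilon,\qquad \{V,v\}+2V'^2=2\epsilon
\end{equation}
do not both hold on any open subset.
\end{corollary}

Thus, apart from products, the eight classes of \cite{JT} reduce to the single family \eqref{MUV}--\eqref{fpm}. In particular, a ruled hypersurface of dimension $n\geq5$ that is nowhere a product has no deformation, which corrects a statement in \cite{JT} (see Remark \ref{corr}). Theorem \ref{main} is false for $n=3$ (Example \ref{three}), and we do not classify that case.

The paper is organized as follows. Section \ref{S2} collects the basic equations. In Section \ref{S3} we compare $f$ and $g$ through a field of Lorentz transformations, a device borrowed from the theory of conformal deformations (see \cite{Ca2} and \cite[Chapter 17]{DT}). Section \ref{S4} solves the Gauss equations pointwise, and Section \ref{S5} is about translation pairs. Section \ref{S6} treats pairs with a large common eigenbundle, which suffices for $n\geq5$. Dimension four is the subject of Section \ref{S7}. The proofs are assembled in Section \ref{S8}.

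\section{Preliminaries}\label{S2}

Let $f\colon M^n\to\Hy^k\times\Sf^l\subset\Les^{n+3}$ have unit normal $N$ and shape operator $A$. We identify $X\in TM$ with $f_*X$, and define $R,\xi,t$ by
$$
PX=RX+\<X,\xi\>N,\qquad PN=\xi+tN.
$$
The restriction $\Pi$ of $P$ to $TM\oplus\R N$ is an orthogonal projection of rank $l$. Hence
\begin{equation}\label{alg}
R-R^2=\xi\otimes\xi,\quad R\xi=(1-t)\xi,\quad \|\xi\|^2=t(1-t),\quad \tr R+t=l.
\end{equation}
Derivatives in $\Les^{n+3}$ are given by
\begin{equation}\label{frame}
\begin{split}
\tilde\nabla_XY&=\nabla_XY+\<AX,Y\>N+\<X,Y\>(f-Pf)-\<RX,Y\>f,\\
\tilde\nabla_XN&=-AX-\<X,\xi\>f.
\end{split}
\end{equation}
The projection $\Pi$ is parallel for the connection $\hat\nabla_XY=\nabla_XY+\<AX,Y\>N$, $\hat\nabla_XN=-AX$. That is,
\begin{equation}\label{der}
(\nabla_XR)Y=\<Y,\xi\>AX+\<AX,Y\>\xi,\qquad \nabla_X\xi=(tI-R)AX,
\end{equation}
and $\grad t=-2A\xi$. The Gauss and Codazzi equations read
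\begin{gather}
\mathcal R(X,Y)=RX\wedge Y+X\wedge RY-X\wedge Y+AX\wedge AY,\label{gauss}\\
(\nabla_XA)Y-(\nabla_YA)X=\<X,\xi\>Y-\<Y,\xi\>X.\label{codazzi}
\end{gather}
See \cite[Section 2]{JT}. Conversely, on a simply connected Riemannian manifold, data $(A,R,\xi,t)$ with $0<t<1$ that satisfy \eqref{gauss} and \eqref{codazzi}, and for which $\Pi$ is a parallel orthogonal projection of rank $l$, come from an isometric immersion \cite[Theorem 2.2]{LTV}.

Objects associated with a second isometric immersion $g$ carry a bar, and we set
$$
D=R-\bar R .
$$
Isometries of the ambient space preserve the factors, so $D=0$ for congruent immersions. From \eqref{alg} and \eqref{gauss} we obtain $\tr D=\bar t-t$ and
\begin{gather}
RD+DR=D+D^2+\bar\xi\otimes\bar\xi-\xi\otimes\xi,\label{RD}\\
AX\wedge AY-\bar AX\wedge\bar AY+DX\wedge Y+X\wedge DY=0.\label{GD}
\end{gather}

The following lemma is standard in the Euclidean case (see \cite{ASS}).

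\begin{lemma}\label{proj}
Let $P,\bar P$ be the orthogonal projections of a Euclidean or Lorentzian vector space onto space-like subspaces of the same dimension, and let $Q=P-\bar P$. Then $Q^2$ commutes with $P$, and $\dim\ker(Q-\mu I)=\dim\ker(Q+\mu I)$ for all $\mu\in\R$.
\end{lemma}
\begin{proof}
The operator $K=P+\bar P-I$ satisfies $KQ=-QK$ and $K^2=I-Q^2$. This gives the first assertion, and the second one for $\mu^2\neq1$. If $Qz=z$, then $Kz=2\bar Pz$ has length zero, so $\bar Pz=0$. Thus $\ker(Q-I)=\im P\cap(\im\bar P)^\perp$, and likewise $\ker(Q+I)=\im\bar P\cap(\im P)^\perp$. These are the left and right kernels of a square Gram matrix.
\end{proof}

Identifying $N$ with $\bar N$ and applying the lemma to $\Pi$ and $\bar\Pi$, we see that
\begin{equation}\label{inertia}
\text{if $D$ is definite on an $m$-dimensional subspace, then }2m\leq n+1.
\end{equation}

To prove the direct part of Theorem \ref{main}, it suffices to find, inside any nonempty open subset, a smaller one on which the conclusion holds. In doing so we shrink the domain without further notice.

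\section{Weak congruence}\label{S3}

Given $\rho\in C^\infty(M)$, let $\Phi$ be the field of linear isometries of $\Les^{n+3}$ determined by
\begin{equation}\label{Phi}
\Phi f=g,\qquad \Phi f_*=g_*,\qquad \Phi N=\bar N+\rho g.
\end{equation}
Necessarily $\Phi Pf=Pg-\rho\bar N-\frac{\rho^2}{2}g$. We have $d\Phi(X)f=0$ and, by \eqref{frame},
\begin{equation}\label{dPhi}
\begin{split}
d\Phi(X)Y&=\<(\bar A-A-\rho I)X,Y\>\bar N+\<(D-\rho A-\tfrac{\rho^2}{2}I)X,Y\>g,\\
d\Phi(X)N&=-g_*(\bar A-A-\rho I)X+\big(X\rho+\<X,\xi-\bar\xi\>\big)g.
\end{split}
\end{equation}
The next result is Proposition 10 of \cite{JT}, with its condition on $\xi$ removed.

\begin{proposition}\label{weak}
On a connected manifold, $f$ and $g$ are weakly congruent if and only if, for a suitable choice of $\bar N$ and of $\rho\in C^\infty(M)$,
\begin{equation}\label{wc}
\bar A=A+\rho I,\qquad D=\rho A+\tfrac{\rho^2}{2}I.
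\end{equation}
If $\rho=0$, they are congruent.
\end{proposition}
\begin{proof}
A constant isometry taking $f$ to $g$ has the form \eqref{Phi} for a suitable sign of $\bar N$, so \eqref{wc} follows from \eqref{dPhi}. Conversely, \eqref{wc} and \eqref{codazzi} give $\bar\xi=\xi+\grad\rho$. Then the skew-symmetric map $\Phi^{-1}d\Phi(X)$ vanishes on the hyperplane $f^\perp$, hence is zero. If $\rho=0$, then $(\bar R,\bar\xi,\bar t)=(R,\xi,t)$, so $\Phi$ commutes with $P$.
\end{proof}

\begin{lemma}\label{Dzero}
\begin{itemize}
\item[(a)] If $D=0$, then on some open subset $f$ and $g$ are either congruent or as in Theorem \ref{main}(i).
\item[(b)] If $f$ and $g$ are weakly congruent and $D$ is a multiple of $I$, then they are congruent on some open subset.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $t=\bar t$ and $\xi\otimes\xi=\bar\xi\otimes\bar\xi$. Where $\xi\neq0$, choose $\bar N$ so that $\bar\xi=\xi$. The first equation in \eqref{der} then gives $\bar A=A$, and Proposition \ref{weak} applies. If $\xi\equiv0$, then $R=\bar R$ is a parallel projection and $t\in\{0,1\}$. Hence $N$ and $\bar N$ are tangent to the same factor, and both immersions split along the de Rham decomposition defined by $R$.

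(b) By \eqref{inertia}, $D=0$. So at each point either $\rho=0$ or $\bar A=-A=\frac\rho2I$, and Proposition \ref{weak} applies again.
\end{proof}

\section{The Gauss equations}\label{S4}

Equation \eqref{GD} expresses the flatness of a bilinear form with values in $\R^{2,2}$, as observed in \cite[Section 5]{JT}. The theory of such forms does not give what we need for $n=4$, so we argue directly. We endow $\R^4$ with the inner product $x_1y_1-x_2y_2+x_3y_4+x_4y_3$.

\begin{lemma}\label{algebra}
If $n\geq4$, one of the following holds at each point.
\begin{itemize}
\item[(a)] There are $\lambda,\bar\lambda\in\R$ such that
\begin{equation}\label{rel}
D=\bar\lambda\bar A-\lambda A-\delta I,\qquad\delta=\tfrac12(\bar\lambda^2-\lambda^2).
\end{equation}
\item[(b)] $n=4$, and $A,\bar A,D$ are diagonal in an orthonormal basis $e_1,\dots,e_4$, with eigenvalues $\lambda_i,\bar\lambda_i,\delta_i$ such that the vectors $\eta_i=(\lambda_i,\bar\lambda_i,\delta_i,1)$ form an orthogonal basis of $\R^4$.
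\end{itemize}
\end{lemma}
\begin{proof}
Put $B=A-\bar A$ and $C=A+\bar A$. Take an orthonormal basis in which $B=\mathrm{diag}(b_i)$ and the compression of $C$ to each eigenspace of $B$ is diagonal. For distinct $i,j,m$, equation \eqref{GD} gives
\begin{equation}\label{comp}
b_iC_{jm}+2D_{jm}=0,\qquad b_iC_{jj}+b_jC_{ii}+2D_{ii}+2D_{jj}=0.
\end{equation}
If $C$ is diagonal, then so is $D$, and the $n$ vectors $\eta_i$ are mutually orthogonal. If one of them is null, we obtain (a) with $(\lambda,\bar\lambda)=(\lambda_i,\bar\lambda_i)$. Otherwise they are linearly independent, and we obtain (b).

Suppose now that $C_{12}\neq0$. Then $b_1\neq b_2$, and $b_3=\dots=b_n=:b$ by \eqref{comp}. Equations \eqref{comp} remain valid with $b_i-b$ in place of $b_i$ and $E=2D+bC$ in place of $2D$. The first one shows that $E$ is diagonal: use some $i\geq3$ if $j\leq2$, and use $i=1,2$ if $j,m\geq3$. The second one, for $i=1,2$ and $j\geq3$, shows that $C_{jj}=:b'$ and $E_{jj}$ do not depend on $j\geq3$. It also gives $E_{33}+E_{44}=0$. Hence $E=-b'(B-bI)$, which is \eqref{rel} with $2\lambda=b'+b$ and $2\bar\lambda=b'-b$.
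\end{proof}

In case (a) we write $a=A-\lambda I$ and $\bar a=\bar A-\bar\lambda I$. Then \eqref{GD} becomes
\begin{equation}\label{aa}
aX\wedge aY=\bar aX\wedge\bar aY.
\end{equation}

\begin{proposition}\label{cases}
If $n\geq4$, there is an open subset on which one of the following holds:
\begin{itemize}
\item[(A)] $f$ and $g$ are weakly congruent;
\item[(B)] \eqref{rel} holds with smooth $\lambda,\bar\lambda$, and $\Delta=\ker a\cap\ker\bar a$ has constant rank $m\geq n-2$;
\item[(C)] case (b) of Lemma \ref{algebra} holds for a smooth frame.
\end{itemize}
\end{proposition}
\begin{proof}
Case (b) occurs exactly where $I,A,\bar A,D$ are linearly independent, which is an open condition. There, a suitable combination of these tensors has simple spectrum, so the frame is locally smooth.

Suppose that (a) holds everywhere. As in the Beez--Killing theorem, \eqref{aa} gives $\bar a=\pm a$ if $a$ has rank at least three, $\ker a=\ker\bar a$ if the rank is two, and $\operatorname{rank}\bar a\leq1$ otherwise. So at each point either \eqref{wc} holds up to the sign of $\bar N$, or $\dim\Delta\geq n-2$. In the latter case $\lambda$ and $\bar\lambda$ are principal curvatures, and we may assume that all principal curvatures are smooth. Thus finitely many closed conditions cover $M$, and one of them holds on an open subset.
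\end{proof}

\section{Translation pairs}\label{S5}

\begin{proposition}\label{transl}
Let $n\geq4$. The maps $f_\pm$ are immersions that induce the same metric on $M_{U,V}$, and they are not congruent on any open subset. Each has a nonzero principal curvature of multiplicity at least $n-2$. They are weakly congruent on a connected open subset if and only if both equations \eqref{schwarz} hold there.
\end{proposition}
\begin{proof}
The set $M_{U,V}$ is a hypersurface on which $du\wedge dv\neq0$. The maps $(u,v)\mapsto(u\pm v,U\mp V)$ have Jacobian $\mp(U'+V')\neq0$, so $f_\pm$ are immersions. By \eqref{warped}, the induced metrics differ by $4(\sigma_1^2-\sigma_2^2U'V')\,du\,dv=0$. Moreover, as a quadratic form, $D=-4\sigma_1^2\,du\,dv\neq0$.

We may assume that $U',V'>0$. Let $L=L_1\oplus L_2$. Modulo $L^\perp$, the vector $f_\pm$ equals $\sigma_1\gamma_1(u\pm v)+\sigma_2\gamma_2(U\mp V)$. Here $\gamma_1''=-\epsilon\gamma_1$ and $\gamma_2''=-\gamma_2$, and $\gamma_1,\gamma_1',\gamma_2,\gamma_2'$ form a basis of $\Les^{n+3}/L^\perp$. So $f_\pm$ is proportional, modulo $L^\perp$, to
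$$
z(u,v)=V'^{1/2}\gamma_1(u\pm v)+U'^{-1/2}\gamma_2(U\mp V).
$$
Differentiating twice, we get
$$
z_{uu}=-\epsilon z-\mathcal S_U\,Pz,\qquad\text{where }\mathcal S_U=\tfrac12\{U,u\}+U'^2-\epsilon.
$$
The vector $(U'/V')^{1/2}z$ satisfies the analogous equation in $v$.

The vectors $z,Pz,z_u,z_v$ are linearly independent. Hence there is $S(u,v)\in L$ orthogonal to $f=f_+$ and to $f_*TM$, but not to $Pf$. It is not null, since otherwise $f$ would be constant on a level set of $(u,v)$. So we can normalize it as $S=N+\lambda f$, with $\lambda\neq0$. By \eqref{frame}, $a=A-\lambda I$ satisfies $\<aX,Y\>=\<\tilde\nabla_Xf_*Y,S\>$. Therefore
$$
a=-\lambda(\mathcal S_U\,du^2+\mathcal S_V\,dv^2)+(\text{a multiple of }du\,dv).
$$
The same holds for $f_-$, with some $\bar\lambda\neq0$. In particular, $a$, $\bar a$ and $D$ vanish on $\Delta=\ker du\cap\ker dv$.

If \eqref{wc} holds, then $D=\rho a$ with $\rho\neq0$, so $\mathcal S_U=\mathcal S_V=0$. Conversely, if $\mathcal S_U=\mathcal S_V=0$, then $a$ and $\bar a$ are multiples of $du\,dv$. Taking $X\in\Delta$ in \eqref{GD} gives $\lambda^2=\bar\lambda^2$ and \eqref{rel}. Then \eqref{aa} gives $\bar a=\pm a$. The sign is locally constant because $D\neq0$, and \eqref{wc} follows.
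\end{proof}

\section{Pairs with a common eigenbundle}\label{S6}

In this section we assume case (B). Let $\Phi$ be given by \eqref{Phi} with $\rho=\bar\lambda-\lambda$, and set
$$
S=N+\lambda f,\qquad \bar S=\bar N+\bar\lambda g=\Phi S,\qquad \bar P=\Phi^{-1}P\Phi,\qquad Q=P-\bar P.
$$
The formula for $\Phi Pf$ and the definition of $D$ give
\begin{equation}\label{Qf}
Qf=\delta f-\rho S,\qquad\<QX,Y\>=\<DX,Y\>.
\end{equation}
By \eqref{rel} and \eqref{dPhi}, $d\Phi(X)Y=\<(\bar a-a)X,Y\>\bar S$. Thus the skew-symmetric map $\Omega(X)=\Phi^{-1}d\Phi(X)$ kills $f$, sends $TM$ into $\R S$, and sends $S$ to $\vartheta(X)=\Phi^{-1}d\bar S(X)-dS(X)$. It follows that
\begin{equation}\label{Omega}
\Omega(X)z=\<z,S\>\vartheta(X)-\<z,\vartheta(X)\>S,
\end{equation}
since both sides are skew-symmetric and agree on $f^\perp$.

\begin{lemma}\label{leaves}
The distribution $\Delta$ is integrable, and $S,\bar S,\Phi,Q,\delta$ are constant along its leaves. The linear span $W$ of the image of a leaf under $f$ is a Lorentzian subspace with $\dim W\geq m+2$, and
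$$
(Q-\delta I)W\subset\R S,\qquad S\in W^\perp,\qquad\im dS\subset W^\perp,\qquad\im\Omega(X)\subset W^\perp.
$$
\end{lemma}
\begin{proof}
For sections $T,T'$ of $\Delta$, equation \eqref{codazzi} reads
$$
(T\lambda-\<T,\xi\>)T'-(T'\lambda-\<T',\xi\>)T=a[T,T'].
$$
The two sides are orthogonal and $m\geq2$. Hence $T\lambda=\<T,\xi\>$ and $a[T,T']=0$, and the same holds for $g$. So $\Delta$ is integrable, and $dS(T)=d\bar S(T)=0$ by \eqref{frame}. Then $\Omega(T)=0$ by \eqref{Omega}.

For distinct points $p,q$ of a small leaf, \eqref{Qf} gives $\<Qf(p),f(q)\>=\delta(p)\<f(p),f(q)\>$. Since $Q$ is self-adjoint and $\<f(p),f(q)\>\neq0$, the function $\delta$ is constant on the leaf. The subspace $W$ contains two independent null vectors, and $W\cap f^\perp$ contains $\Delta\oplus\R f$. So $W$ is Lorentzian and $\dim W\geq m+2$. The first inclusion follows from \eqref{Qf}.

Finally, if $X$ is a projectable vector field, then $S$, $dS(X)$ and $\Phi^{-1}d\bar S(X)$ are constant along the leaves and everywhere orthogonal to $f$. Hence they lie in $W^\perp$.
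\end{proof}

\subsection{Case $\delta\neq0$}

We say that $(f,g)$ is \emph{isoclinic} if $n=4$, the tensor $D$ has two opposite nonzero eigenvalues of multiplicity two, and both shape operators preserve its eigenspaces.

\begin{proposition}\label{dnonzero}
If $\delta\neq0$, then $n=4$ and the pair is isoclinic.
\end{proposition}
\begin{proof}
By Lemma \ref{leaves}, $\dim\ker(Q-\delta I)\geq m+1$. By Lemma \ref{proj}, the subspace $K=\ker(Q+\delta I)\cap S^\perp$ has dimension at least $m$. For $z\in K$ and $w\in W$ we have $0=\<(Q-\delta I)w,z\>=-2\delta\<w,z\>$, so $K\subset W^\perp$.

Therefore each nonzero $z\in K$ has the form $X+\mu f$ with $0\neq X\in\Delta^\perp$, and \eqref{Qf} gives $DX=-\delta X$. Thus $m\leq n-m\leq2$. This forces $n=4$, $m=2$ and $D=-\delta I$ on $\Delta^\perp$. On $\Delta$ we have $D=\delta I$ by \eqref{rel}.
\end{proof}

\subsection{Case $\delta=0$}

\begin{proposition}\label{dzero}
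If $\delta\equiv0$ and $D$ vanishes nowhere, then on some open subset $(f,g)$ is, up to congruences, a translation pair.
\end{proposition}
\begin{proof}
By \eqref{rel}, $\lambda\neq0$, and we choose $\bar N$ so that $\bar\lambda=\lambda$. Then $Qf=0$, so $QW=0$. The image $\mathcal U\neq0$ of $Q$ thus lies in the Euclidean space $W^\perp$, which has dimension at most three. By Lemma \ref{proj}, $Q$ has exactly two nonzero eigenvalues $\pm\mu$, both simple, and the plane $\mathcal U=\ker(Q^2-\mu^2I)$ is invariant under $P$ and $\bar P$. As $Q$ is indefinite on $\mathcal U$, the projection $P$ has rank one there.

Since $\<PS,f\>=\lambda\neq0$, we have $PS\notin W^\perp$, hence $S\notin\mathcal U$. So $W^\perp=\mathcal U\oplus\R S$, and
$$
L=\mathcal U\oplus\R S\oplus\R PS
$$
is the sum of a plane $L_1\subset\Les^{k+1}$ and a plane $L_2\subset\R^{l+1}$. It is invariant under $P$, and therefore under $\bar P=P-Q$.

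We claim that $L$ is constant. It is spanned by $S$, $PS$ and the vectors $Qz$ with $z$ constant. By Lemma \ref{leaves}, $dS$, $P\,dS$ and $dQ=\Omega\bar P-\bar P\Omega$ all take values in $L$. This proves the claim.

Both $\Omega$ and $Q$ vanish on $L^\perp$. So $\Phi|_{L^\perp}$ is constant and intertwines $P$. By Witt's theorem it extends to some $\Psi\in O(\Les^{k+1})\times O(\R^{l+1})$, and
$$
\<g,\Psi z\>=\<f,z\>\qquad\text{for all }z\in L^\perp.
$$
If $L^\perp$ contains a causal vector, this identity shows that $\Psi$ preserves the time orientation. If not, $L_1$ is Lorentzian, and we can achieve the same by changing the sign of $\Psi$ on $L_1$. Replacing $g$ with $\Psi^{-1}g$, we get $g-f\in L$.

Define $\Theta$ by means of $L_1$ and $L_2$. The flows of $Z_1$ and $Z_2$ fix $L^\perp$, and a point of $\Sigma_1\times\Sigma_2$ is determined by its inner products with $L^\perp$. Therefore we can write, for some functions $x,y,u,v,U,V$ on $M$,
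$$
f=\Theta(x,y,u+v,U-V),\qquad g=\Theta(x,y,u-v,U+V).
$$
By \eqref{warped}, the equality of the induced metrics means that
$$
\sigma_1^2\,du\,dv=\sigma_2^2\,dU\,dV,
$$
and this quadratic form equals $-D/4\neq0$. So the linear factors on the two sides are proportional in some order. Reflecting $g$ in $w_2'^\perp$ replaces $(U,V)$ with $(-V,-U)$. We may thus assume that $dU\wedge du=dV\wedge dv=0$.

If $du\wedge dv$ vanished on an open subset, then $(x,y,u)$ would be coordinates there, and $\sigma_1(x)/\sigma_2(y)$ would be a function of $u$ alone. This is impossible. Hence we may assume that $du\wedge dv\neq0$. Then $U=U(u)$, $V=V(v)$ and $\sigma_1^2=\sigma_2^2U'V'$.
\end{proof}

\section{Hypersurfaces of dimension four}\label{S7}

\subsection{Reduction to isoclinic pairs}

\begin{proposition}\label{generic}
In case (C) the pair is isoclinic.
\end{proposition}
\begin{proof}
Consider the vectors $\ell_i=(\lambda_i,\bar\lambda_i)$ and $z_i=(\<\xi,e_i\>,\<\bar\xi,e_i\>)$ in $\R^2$, with the product $x\cdot y=x_1y_1-x_2y_2$. Then $\ell_i\cdot\ell_j=-(\delta_i+\delta_j)$ for $i\neq j$. Let $H_i=1/(\ell_i\cdot\ell_i+2\delta_i)$. Since the $\eta_i$ form an orthogonal basis,
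\begin{equation}\label{H}
\sum H_i=0,\qquad\sum H_i\delta_i=1,\qquad\sum H_i\delta_i^2=0.
\end{equation}
For the same reason, the vectors $(\lambda_i)_i$ and $(\bar\lambda_i)_i$ form a basis of the orthogonal complement of $(1)_i$ and $(\delta_i)_i$ with respect to $\sum H_ix_iy_i$.

\smallskip
\noindent\emph{Step 1: the $\delta_i$ are constant.}
For distinct $i,j,m$, equations \eqref{der} and \eqref{codazzi} give
$$
\<\nabla_{e_i}e_j,e_m\>(\eta_j-\eta_m)=\<\nabla_{e_j}e_i,e_m\>(\eta_i-\eta_m),
$$
so $\<\nabla_{e_i}e_j,e_m\>=0$. For $i\neq j$, put $\Gamma_{ij}=\<\nabla_{e_i}e_i,e_j\>$. The same equations give $e_j\delta_j=2\ell_j\cdot z_j$ and
\begin{equation}\label{first}
e_j\ell_i=\Gamma_{ij}(\ell_i-\ell_j)+z_j,\qquad e_j\delta_i=0,\qquad(\delta_i-\delta_j)\Gamma_{ij}=\ell_i\cdot z_j.
\end{equation}
Consequently $e_jH_i=-2\Gamma_{ij}H_i$. Differentiate $\sum_iH_i(\delta_i-\delta_j)=1$ along $e_j$, and use $\sum H_i\ell_i=0$ and $\sum H_i=0$. The result is $2\ell_j\cdot z_j+e_j\delta_j=0$. Hence
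$$
\ell_j\cdot z_j=0,
$$
and all the $\delta_i$ are constant.

By \eqref{H}, the $\delta_i$ take at least two values, and if they take exactly two, these are opposite. In that case the multiplicities are equal by \eqref{inertia}, and we are done. We now suppose that there are at least three values, and seek a contradiction.

No $\ell_i$ vanishes, since $\ell_i=0$ would give $\delta_j=-\delta_i$ for all $j\neq i$. We may assume that $J=\{j:z_j\neq0\}$ does not depend on the point. Let $j\notin J$, and suppose that $\delta_i\neq\delta_j$ for all $i\in J$. Differentiating $z_j=0$ along $e_i$, $i\neq j$, gives $\<Re_i,e_j\>\ell_i=-\Gamma_{ij}z_i$, and the right-hand side vanishes by \eqref{first}. So $e_j$ is an eigenvector of $R$ and of $\bar R$. By \eqref{alg} and \eqref{der}, its eigenvalues $r_j,\bar r_j$ satisfy
\begin{equation}\label{star}
r_j,\bar r_j\in\{0,1\},\qquad\delta_j=r_j-\bar r_j,\qquad(r_jI-R)\nabla_{e_j}e_j=\lambda_j\xi.
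\end{equation}

\smallskip
\noindent\emph{Step 2: three values.}
Let $\delta_3=\delta_4$. By \eqref{H},
$$
H_1(\delta_1-\delta_2)(\delta_1-\delta_3)=-(\delta_2+\delta_3),
$$
and similarly for $H_2$. Thus $H_1$ and $H_2$ are constant, and $\delta_3\neq-\delta_1,-\delta_2$. It follows that $\Gamma_{1j}=\Gamma_{2j}=0$, so that $\ell_1$ and $\ell_2$ are orthogonal to every $z_j$. The vectors $z_3,z_4$ are then orthogonal to every $\ell_i$, hence they vanish.

Since $\ell_1$ and $\ell_2$ are orthogonal to $\ell_3-\ell_4\neq0$, we have $\ell_i=(\delta_i+\delta_3)w$ for $i=1,2$ and some $w\neq0$. By \eqref{first}, $z_1$ and $z_2$ are multiples of derivatives of $w$.

We claim that $z_1=z_2=0$. If a component of $w$ vanishes identically, then so does the same component of $z_j$, and $z_j\cdot w=0$ gives $z_j=0$. Suppose that neither component vanishes. Then $\xi$ and $\bar\xi$ are nonzero multiples of each other. If $\xi\neq0$, it is an eigenvector of $R$ and $\bar R$, hence of $D$, so we may assume that $2\notin J$. But then \eqref{star} gives $\lambda_2\xi=0$, which is absurd. This proves the claim.

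So $J=\emptyset$. By \eqref{star}, $\delta_3=0$ and $\{\delta_1,\delta_2\}=\{1,-1\}$. In particular, $r_1\neq r_2$ and $\bar r_1\neq\bar r_2$. Now $(tI-R)A=0$, by \eqref{der}, shows that $\lambda_1$ or $\lambda_2$ vanishes. The same holds for $g$, so $w=0$, a contradiction.

\smallskip
\noindent\emph{Step 3: four values.}
By \eqref{star}, $J\neq\emptyset$. Let $\tau=\tr D$. The solutions of \eqref{H} have the form
$$
H_i=\frac{1}{p_i\prod_{j\neq i}(\delta_i-\delta_j)},\qquad p_i=\frac1{\gamma+\delta_i^2-\tau\delta_i},
$$
for a function $\gamma$. Thus $\Gamma_{ij}=p_i\zeta_j$, where $\zeta=\sum\zeta_je_j=-\frac12\grad\gamma$. We have $\sum H_ip_i\delta_i^m=0$ for $m=0,1,2$. So $(p_i)_i$ and $(p_i\delta_i)_i$ span the same plane as $(\lambda_i)_i$ and $(\bar\lambda_i)_i$, that is,
$$
\lambda_i=p_i(\alpha+\beta\delta_i),\qquad\bar\lambda_i=p_i(\bar\alpha+\bar\beta\delta_i),\qquad\chi:=\bar\alpha\beta-\alpha\bar\beta\neq0.
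$$
The relations $\ell_i\cdot z_j=(\delta_i-\delta_j)p_i\zeta_j$, valid for all $i$ and $j$, yield
\begin{equation}\label{zeta}
\zeta=\beta\xi-\bar\beta\bar\xi,\qquad\chi\xi=\bar\alpha\zeta+\bar\beta D\zeta,\qquad\chi\bar\xi=\alpha\zeta+\beta D\zeta.
\end{equation}
Hence $J=\{j:\zeta_j\neq0\}$, the vectors $\zeta,\dots,D^{|J|-1}\zeta$ are linearly independent, and $\mathcal Z=\spa\{\xi,\bar\xi\}$ equals $\spa\{\zeta,D\zeta\}$. For $j\notin J$, equation \eqref{star} becomes
\begin{equation}\label{rot}
r_j\zeta=R\zeta+(\alpha+\beta\delta_j)\xi.
\end{equation}
Since $R\xi=(1-t)\xi$ and $R\bar\xi=(1-\bar t)\bar\xi+D\bar\xi$, we have $R\mathcal Z\subset\mathcal Z+\R D^2\zeta$ and
\begin{equation}\label{Rzeta}
\chi R\zeta\equiv-\beta\bar\beta D^2\zeta\pmod{\mathcal Z}.
\end{equation}

Suppose first that $\beta\bar\beta\neq0$. Applying \eqref{RD} to $\zeta$ shows that $DR\zeta\in\mathcal Z+\R D^2\zeta$, so $|J|\leq3$ by \eqref{Rzeta}. Then \eqref{rot} and \eqref{Rzeta} give $D^2\zeta\in\mathcal Z$, so $|J|\leq2$. Subtracting two instances of \eqref{rot} gives $\xi\in\R\zeta$, so $|J|=1$ by \eqref{zeta}. The three indices outside $J$ then have $\delta_j=-1,0,1$, and by \eqref{rot}, $r_j$ is an affine function of $\delta_j$. Its values at $-1$ and $1$ are $0$ and $1$, so its value at $0$ is $1/2$. This contradicts \eqref{star}.

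Exchanging $f$ and $g$ if necessary, we may therefore assume that $\beta\equiv0$. Substituting $\lambda_i=\alpha p_i$ in \eqref{first} gives
$$
\alpha\zeta_j\,p_i^2+(e_j\alpha+\alpha p_j\zeta_j)\,p_i-\<\xi,e_j\>=0,\qquad i\neq j.
$$
For $j\in J$ this is a quadratic equation, so two of the three numbers $p_i$, $i\neq j$, coincide. Equivalently, $\delta_j+\delta_{j'}=0$ for some $j'\neq j$. Say $\delta_1+\delta_2=0$. If $3$ or $4$ belongs to $J$, then also $\delta_3+\delta_4=0$. Otherwise $\tau=\delta_3+\delta_4$ is an integer, while $|\tau|=|\bar t-t|<1$ because $\xi$ or $\bar\xi$ is nonzero.

In both cases $\tau=0$, so $\lambda_1=\lambda_2$ and $\lambda_3=\lambda_4$. Therefore
$$
\bar\lambda_i\bar\lambda_j=\lambda_1\lambda_3+\delta_i+\delta_j,\qquad i=1,2,\quad j=3,4.
$$
The matrix on the left is singular, while the one on the right has determinant $-(\delta_1-\delta_2)(\delta_3-\delta_4)\neq0$. This is the final contradiction.
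\end{proof}

\subsection{Description of the isoclinic pairs}

Fix $c=\pm1$ and $0<\delta<1$. On a four-dimensional manifold consider a function $\theta$ with $\delta\cosh2\theta<1$, a coframe $\nu^1,\dots,\nu^4$, and one-forms $\varpi^1,\dots,\varpi^4$. Put
\begin{gather*}
b=\tfrac12\sqrt{\delta^{-1}-\cosh2\theta},\qquad s=\frac{\sinh2\theta}{4b},\qquad\kappa=\frac{\sqrt{\delta^{-2}-1}}{4b},\\
\psi_1=s\varpi^2+\kappa\varpi^4,\qquad\psi_3=s\varpi^4+\kappa\varpi^2.
\end{gather*}
The system in Theorem \ref{main} consists of the equations
\begin{equation}\label{system}
\begin{gathered}
\nu^1\wedge\varpi^1+\nu^2\wedge\varpi^2=0,\qquad\varpi^1\wedge\varpi^2=c\,\nu^1\wedge\nu^2,\qquad d\theta=b(\varpi^1+\varpi^3),\\
d\nu^1=-\psi_1\wedge\nu^2+b\,\nu^3\wedge\varpi^1,\qquad d\nu^2=\psi_1\wedge\nu^1+b\,\nu^3\wedge\varpi^2,\\
d\varpi^1=-\psi_1\wedge\varpi^2+cb\,\nu^3\wedge\nu^1,\qquad d\varpi^2=\psi_1\wedge\varpi^1+cb\,\nu^3\wedge\nu^2,
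\end{gathered}
\end{equation}
together with those obtained from them by the exchange of indices $1\leftrightarrow3$, $2\leftrightarrow4$.

We abbreviate $\sh=\sinh\theta$ and $\ch=\cosh\theta$, and set $p=\sqrt{(1+\delta)/2}$ and $q=\sqrt{(1-\delta)/2}$. With a solution we associate the following data.
\begin{itemize}
\item The metric is $\frac1{2\delta}\sum(\nu^i)^2$, with orthonormal frame $e_i$ given by $\nu^i=\sqrt{2\delta}\<\cdot,e_i\>$.
\item On $E_1=\spa\{e_1,e_2\}$ and $E_2=\spa\{e_3,e_4\}$, the symmetric endomorphisms $a_1,a_2$ are given by $\varpi^i=\<(a_1\oplus a_2)\,\cdot\,,e_i\>$, and
\begin{equation}\label{Aiso}
A=\sh\,a_1\oplus\ch\,a_2,\qquad\bar A=\ch\,a_1\oplus\sh\,a_2,\qquad\det a_j=2c\delta.
\end{equation}
\item With $t=1-\delta\cosh2\theta$, the projections $\Pi$ and $\bar\Pi$ onto the factor of curvature $c$ have images spanned, respectively, by the orthonormal pairs
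\begin{equation}\label{Piso}
\begin{aligned}
n_1&=\sqrt\delta(\ch\,e_1+\sh\,e_3)+\sqrt t\,N,& n_2&=pe_2+qe_4,\\
\bar n_1&=\sqrt\delta(\sh\,e_1+\ch\,e_3)+\sqrt t\,\bar N,&\bar n_2&=qe_2+pe_4.
\end{aligned}
\end{equation}
\end{itemize}

\begin{proposition}\label{iso}
On some open subset, an isoclinic pair is as in Theorem \ref{main}(iv)(a), or its data are those associated with a solution of \eqref{system}. Conversely, the data of any solution are locally those of an isoclinic pair in $\Q_c^2\times\Q^3_{-c}$.
\end{proposition}
\begin{proof}
Let $D=\pm\delta I$ on $E_\pm$, with $\delta>0$, and let subscripts denote restrictions. Equation \eqref{GD} says that
$$
A_+\otimes A_-=\bar A_+\otimes\bar A_-,\qquad\det\bar A_\pm-\det A_\pm=\pm2\delta.
$$
Hence $A=\alpha a_+\oplus\beta a_-$ and $\bar A=\beta a_+\oplus\alpha a_-$, with $(\beta^2-\alpha^2)\det a_\pm=2\delta$. Let $c$ be the sign of $\beta^2-\alpha^2$. Setting $E_1=E_c$ and $E_2=E_{-c}$ and rescaling, we obtain \eqref{Aiso}.

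From now on, $\Pi,R,\xi,t$ refer to the factor of curvature $c$. For $c=-1$ this replaces $(R,\xi,t)$ with $(I-R,-\xi,1-t)$. Equations \eqref{der} and \eqref{RD} and the first three identities in \eqref{alg} are unchanged, while the right-hand side of \eqref{codazzi} acquires the factor $c$. Now $D=\delta I$ on $E_1$ and $D=-\delta I$ on $E_2$, and $t=\bar t$.

Put $w=\sh\,\xi-\ch\,\bar\xi$, and let $X_1$ denote the $E_1$-component of $X$. For $Y\in E_1$, equation \eqref{der} gives
$$
(X\delta)\|Y\|^2=2\<Y,w\>\<a_1X_1,Y\>.
$$
Taking $Y\perp w$ shows that $\delta$ is constant, and then $w\perp E_1$. Similarly $\ch\,\xi-\sh\,\bar\xi\perp E_2$. Since $\|\xi\|=\|\bar\xi\|$, there are unit vectors $e_1\in E_1$, $e_3\in E_2$ and a function $r\geq0$ such that
$$
\xi=r(\ch\,e_1+\sh\,e_3),\qquad\bar\xi=r(\sh\,e_1+\ch\,e_3).
$$

If $r\equiv0$, then $R$ and $\bar R$ are parallel projections, and $(tI-R)A=0=(tI-\bar R)\bar A$. So $R=tI$ on $E_2$ and $\bar R=tI$ on $E_1$. It follows that $t=0$ and $\delta=1$, and that $R$ and $\bar R$ project onto $E_1$ and $E_2$, respectively. Both immersions split, and we are in case (a).

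Let $r>0$, and complete $e_1,e_3$ to an adapted frame. The plane $\spa\{e_1,e_3\}=\spa\{\xi,\bar\xi\}$ is invariant under $D$, hence under $R$ and $\bar R$ by \eqref{alg}. By \eqref{RD}, the diagonal entries of $R$ are
$$
p^2-\frac{r^2}{2\delta},\qquad p^2,\qquad q^2-\frac{r^2}{2\delta},\qquad q^2.
$$
On $\spa\{e_1,e_3\}$ the trace of $R$ is less than one, so its eigenvalues there are $1-t$ and $0$. Thus $r^2=\delta t$. Then $\|\xi\|^2=t(1-t)$ gives $t=1-\delta\cosh2\theta$, and in particular $\delta<1$. On $\spa\{e_2,e_4\}$, $R$ is a projection of rank one. For a suitable sign of $e_4$ we obtain \eqref{Piso}, so the factor of curvature $c$ has dimension two.

Let $\omega_{ij}=\<\nabla e_i,e_j\>$. Parallelism of $\Pi$ and $\bar\Pi$ means that $\hat\nabla n_2=\varphi\,n_1$ and $\hat\nabla n_1=-\varphi\,n_2$ for a one-form $\varphi$, and likewise for $g$. The $e_3$-component of $\hat\nabla n_1$ and the $e_1$-component of $\hat\nabla\bar n_1$ give
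$$
d\theta+\omega_{13}=2b\varpi^3,\qquad d\theta-\omega_{13}=2b\varpi^1.
$$
The equation for $n_2$ gives $\omega_{24}=0$ and
$$
\sqrt t\,\varphi=p\,\sh\,\varpi^2+q\,\ch\,\varpi^4,\quad p\omega_{21}+q\omega_{41}=\sqrt\delta\,\ch\,\varphi,\quad p\omega_{23}+q\omega_{43}=\sqrt\delta\,\sh\,\varphi.
$$
The equation for $\bar n_2$ gives the same relations with $p\leftrightarrow q$ and $\sh\leftrightarrow\ch$. Using $t+2\delta\,\ch^2=2p^2$ and $t+2\delta\,\sh^2=2q^2$, we find the unique solution
\begin{equation}\label{conn}
\begin{gathered}
d\theta=b(\varpi^1+\varpi^3),\qquad\omega_{13}=b(\varpi^3-\varpi^1),\qquad\omega_{24}=0,\\
\omega_{14}=b\varpi^4,\qquad\omega_{32}=b\varpi^2,\qquad\omega_{21}=\psi_1,\qquad\omega_{43}=\psi_3.
\end{gathered}
\end{equation}
Substitution shows that \eqref{conn} also implies the remaining components of the equations for $n_1$ and $\bar n_1$.

With \eqref{conn}, the structure equations $d\nu^i=\sum_j\omega_{ij}\wedge\nu^j$ become the equations for $d\nu^i$ in \eqref{system}. In terms of $\alpha^i=\<A\,\cdot\,,e_i\>$, the Codazzi equation of $f$ is
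$$
d\alpha^i=\sum_j\omega_{ij}\wedge\alpha^j+cb(\ch\,\nu^1+\sh\,\nu^3)\wedge\nu^i .
$$
By the first line of \eqref{system}, it reduces to the equation for $d\varpi^i$ multiplied by $\sh$ (for $i=1,2$) or by $\ch$ (for $i=3,4$). For $g$ the two factors are exchanged. Hence \eqref{system} holds.

Conversely, start with a solution. The same computations show that the forms \eqref{conn} define the Levi-Civita connection, that $\Pi$ and $\bar\Pi$ are parallel, and that both Codazzi equations hold. It remains to check the Gauss equations. Let $\mathcal E(X,Y)$ be the curvature of $\hat\nabla$ minus
$$
c\,\Pi X\wedge\Pi Y-c\,(I-\Pi)X\wedge(I-\Pi)Y.
$$
It is skew-symmetric, commutes with $\Pi$, and kills $N$ by the Codazzi equation. On $TM$ it is the difference of the two sides of the Gauss equation. By \eqref{Aiso}, the data of $g$ lead to the same endomorphism of $TM$. So $\mathcal E(X,Y)$ kills $\xi$ and $\bar\xi$ and commutes with $D$. It therefore preserves the planes $E_1,E_2$ and kills $e_1,e_3$, hence it vanishes. The existence theorem recalled in Section \ref{S2} now provides $f$ and $g$.
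\end{proof}

\subsection{Existence}

We use the following theorem of Darboux \cite[Livre III, Ch.~I, Th\'eor\`eme III]{Dar}; see also \cite{BJK}. Its holomorphic version is a special case of Riquier's existence theorem \cite{Ri}. Suppose that, for each unknown function, the derivatives with respect to some of the coordinates are prescribed as analytic functions of the unknowns. Suppose also that the equality of mixed derivatives holds identically as a consequence of these equations. Then there is a unique local analytic solution for which each unknown takes given analytic values on the subspace where those coordinates vanish.

\begin{proposition}\label{existence}
For $c=\pm1$ and $0<\delta<1$, system \eqref{system} has local solutions depending on four real analytic functions of one variable. The corresponding pairs are not of types (i)--(iii) on any open subset.
\end{proposition}
\begin{proof}
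Let $\mu_1=\mu_3=-\mu_2=-\mu_4=\sqrt{-c}$. With coordinates $x_1,\dots,x_4$ and unknown functions $\beta_1,\dots,\beta_4$, put
\begin{align*}
\nu^1&=\sum_{j=1,2}\cos\beta_j\,dx_j,&\varpi^1&=\sum_{j=1,2}\mu_j\sin\beta_j\,dx_j,\\
\nu^2&=\sum_{j=1,2}\sin\beta_j\,dx_j,&\varpi^2&=-\sum_{j=1,2}\mu_j\cos\beta_j\,dx_j.
\end{align*}
Define $\nu^3,\nu^4,\varpi^3,\varpi^4$ in the same way with $j=3,4$. The algebraic equations in \eqref{system} then hold, and the others follow from
\begin{equation}\label{darboux}
d\theta=b(\varpi^1+\varpi^3),\qquad(d\beta_j-\phi_j)\wedge dx_j=0,
\end{equation}
where $\phi_j=\psi_1-\mu_jb\nu^3$ for $j=1,2$ and $\phi_j=\psi_3-\mu_jb\nu^1$ for $j=3,4$. System \eqref{darboux} prescribes all derivatives of $\theta$, and $\partial_i\beta_j$ for $i\neq j$.

We check its compatibility, using only these derivatives. With $\Lambda=\varpi^1+\varpi^3$ we have
$$
db=-sb\Lambda,\qquad d\kappa=s\kappa\Lambda,\qquad ds=(\kappa^2-b^2)\Lambda .
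$$
It follows that $d(b\Lambda)=0$ and
\begin{align*}
d\psi_1&=(\kappa^2-b^2-s^2)\varpi^1\wedge\varpi^2+b^2\varpi^2\wedge\varpi^3+cb(s\,\nu^3\wedge\nu^2+\kappa\,\nu^1\wedge\nu^4),\\
d(b\nu^3)&=bs\,\nu^3\wedge\varpi^1-b\kappa\,\varpi^2\wedge\nu^4+b^2\nu^1\wedge\varpi^3.
\end{align*}
Modulo $dx_j$, for $j=1$ or $2$, we have $\varpi^1\equiv-\mu_j\nu^2$, $\varpi^2\equiv\mu_j\nu^1$ and $\varpi^1\wedge\varpi^2\equiv0$. Hence $d\phi_j\wedge dx_j=0$. The same holds for $j=3,4$ by symmetry. So we can prescribe $\theta(0)$, with $\delta\cosh2\theta(0)<1$, and each $\beta_j$ along the $x_j$-axis.

For $c=-1$ we take real variables and real data. For $c=1$ we take complex variables and holomorphic data with $\beta_2(\bar z)=\overline{\beta_1(z)}$, $\beta_4(\bar z)=\overline{\beta_3(z)}$ and $\theta(0)\in\R$. By uniqueness, $\theta$ and all the forms are then real on the slice $x_2=\bar x_1$, $x_4=\bar x_3$. In both cases the $\nu^i$ form a coframe near the origin if $\sin(\beta_2-\beta_1)\sin(\beta_4-\beta_3)\neq0$ there.

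Finally, $D$ is invertible, whereas it has rank at most two for pairs of types (i) and (iii). The forms $\varpi^1,\varpi^2$ are not a common multiple of $\nu^1,\nu^2$, so $\bar A$ is not scalar on $E_1$. This excludes \eqref{wc}, which would make $A$ and $\bar A$ scalar on the eigenspaces of $D$.
\end{proof}

\section{Proofs of the main results}\label{S8}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{cases} to an arbitrary open subset.
\begin{itemize}
\item In case (A), $g=\Phi\circ f$, where $\Phi$ does not commute with $P$ because $g$ is a deformation. This is (ii).
\item In case (B) with $\delta\equiv0$, Lemma \ref{Dzero}(a) gives (i) if $D\equiv0$, and Proposition \ref{dzero} gives (iii) otherwise.
\item In case (B) with $\delta\neq0$ somewhere, and in case (C), the pair is isoclinic on an open subset by Propositions \ref{dnonzero} and \ref{generic}. Proposition \ref{iso} gives (iv).
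\end{itemize}

The converse is clear for (i). For (iii) and (iv) it follows from Propositions \ref{transl} and \ref{iso}, and from the fact that $D\neq0$. For (ii), suppose that $\Phi\circ f=\Psi\circ f$ on an open subset, with $\Psi$ an isometry of $\Hy^k\times\Sf^l$. Then $\Psi^{-1}\Phi\neq I$ fixes the image of that subset, which therefore lies in a linear hyperplane. So $f$ is umbilical there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{true}]
Deformations of type (i) have $D=0$, so they are true deformations by Lemma \ref{Dzero}(b). Those of type (ii) are not, and type (iv) requires $n=4$. Type (iii) is settled by Proposition \ref{transl}.
\end{proof}

\begin{corollary}\label{ruled}
Let $f\colon M^n\to\Hy^k\times\Sf^{n-k+1}$, $n\geq5$, have index of relative nullity at least $n-2$ everywhere, as is the case if $f$ is ruled. If $f$ is not a product $f_1\times\mathrm{id}$ on any open subset, then no restriction of $f$ to an open subset admits a deformation.
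\end{corollary}
\begin{proof}
Type (i) is excluded by hypothesis. Type (iii) would require two distinct principal curvatures of multiplicity at least $n-2$, which is impossible for $n\geq5$. For type (ii), equation \eqref{wc} puts us in case (B) with $\lambda=0$ and $\bar\lambda=\rho$. Proposition \ref{dnonzero} then gives $\rho=0$, so the immersions are congruent.
\end{proof}

\begin{remark}\label{corr}
Two statements in \cite{JT}, neither of which is used in the proof of its main theorem or here, disagree with our results.

Proposition 31 there asserts that simply connected ruled hypersurfaces of nullity $n-2$ are truly deformable, by modifying $A$ while keeping $R$ and $\xi$. When $\xi\neq0$, however, the first equation in \eqref{der} determines $A$ from $R$ and $\xi$.

Proposition 17 there asserts that umbilical hypersurfaces that are not totally geodesic have weakly congruent deformations. By Lemma \ref{Dzero}(b), the immersions so obtained are locally congruent to the original ones. The reason is that the reflection in the hyperplane containing an umbilical hypersurface fixes it pointwise, so $\Phi$ is not unique.
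\end{remark}

We finish by showing that the assumption $n\geq4$ cannot be dropped.

\begin{example}\label{three}
Write the metric of $\Hy^2\times\Sf^2$ as
$$
\frac{dr_1^2}{1+r_1^2}+r_1^2\,d\theta_1^2+\frac{dr_2^2}{1-r_2^2}+r_2^2\,d\theta_2^2,
$$
and fix $c_1>1>c_2>0$. The map $(r_j,\theta_j)\mapsto(c_jr_j,\theta_j/c_j)$ is isometric on the hypersurface formed by the points whose coordinates $(r_1,r_2)$ lie on an integral curve of
$$
\frac{(c_1^2-1)\,dr_1^2}{(1+r_1^2)(1+c_1^2r_1^2)}=\frac{(1-c_2^2)\,dr_2^2}{(1-r_2^2)(1-c_2^2r_2^2)}.
$$
Here $D$ has rank one, so the pair is noncongruent and is not of type (i) or (iii). It is not of type (ii) either, because $\cos(\theta_1/c_1)$ is not a linear combination of $1$, $\cos\theta_1$ and $\sin\theta_1$. The classification for $n=3$ remains open.
\end{example}

\end{document}
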